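\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}
\newtheorem*{Cor}{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\Z{\mathbb Z}
\def\C{\mathbb C}
\def\PP{\mathbb P}
\def\M{\mathcal M}
\def\OO{\mathcal O}
\def\D{\mathcal D}
\def\sing{\mathrm{sing}}
\def\reg{\mathrm{reg}}
\def\Eu{\check{E}u}

\begin{document}

\title{\bf L\^e cycles and Milnor classes of local complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that L\^e cycles glue on every local complete intersection complex space. There is a unique system of integral homology classes that commutes with pull-back by submersions and is given by generic L\^e cycles on complete intersections in open subsets of $\C^n$. These classes and the Milnor classes determine each other through the Chern classes of the virtual tangent bundle. We assume no ampleness, compactness or reducedness, the codimension is arbitrary, and no ambient manifold is needed. The classes can be localized along any subspace, and at a point they give the L\^e numbers.
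\end{abstract}

\section*{Introduction}

By an \emph{lci space} we mean a pure-dimensional complex space, reduced or not, that is locally defined in a manifold by a regular sequence. This article compares two measures of the singularities of such a space $Z$: its Milnor classes, which are global, and its L\^e cycles, which are local.

The total Milnor class $\M(Z)$ is, up to sign, the difference between the Chern class of the virtual tangent bundle $\tau Z$ and the Schwartz--MacPherson class of $Z$. It extends the Milnor number to non-isolated singularities \cite{BLSS}. It was computed for hypersurfaces by Aluffi \cite{Al1} and by Parusi\'nski and Pragacz \cite{PP}. Sch\"urmann \cite{Sch} computed it for lci subspaces of compact or algebraic manifolds, using Verdier specialization.

Massey's L\^e cycles \cite{Ma} are attached to a holomorphic function and a system of coordinates. Their multiplicities, the L\^e numbers, count the handles in a decomposition of the Milnor fibre. The cycles move when the coordinates change, so it is not evident how they should be glued.

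Callejas-Bedregal, Morgado and Seade \cite{CMS} related the two notions for a reduced hypersurface defined by a section of a very ample line bundle on a compact manifold, and suggested that very ampleness might be superfluous. Their theorem was corrected in \cite{CMSe}. The published correction allows any line bundle, but the manifold must be projective, and the global L\^e classes depend on its projective embedding. Recently the same authors and Caraballo \cite{CCMS} treated the zero scheme $Z$ of a regular section of a vector bundle on a projective manifold $M$. Using the Cayley trick and an identity of Aluffi \cite{Al3}, they express the image of $\M(Z)$ in the homology of $M$ through the L\^e classes of an auxiliary hypersurface in a projective bundle.

We remove these hypotheses, work on $Z$ itself, and obtain formulas in both directions. Our complex spaces are Hausdorff, second countable and of bounded embedding dimension. The last condition is automatic for a space that is compact, algebraic or contained in a manifold. We write $H_k$ for integral Borel--Moore homology in degree $2k$. A \emph{model} is an lci space given as $f^{-1}(0)$, of dimension $n-r$, for a holomorphic map $f:U\to\C^r$ with $U\subset\C^n$ open and $r\ge1$. A model has effective L\^e cycles, which are those of Massey when $r=1$ (Section~\ref{s:le}). Our main result is the following.

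\begin{Thm}\label{main}
There is exactly one way of assigning classes $\Lambda_k(Z)\in H_k(Z_\sing)$ to every lci space $Z$ so that:
\begin{enumerate}
\item[\rm(a)] if $Z$ is a model, $\Lambda_k(Z)$ is the class of its generic L\^e cycle of dimension $k$;
\item[\rm(b)] if $p:Y\to Z$ is a submersion of relative dimension $a$, then $\Lambda_{k+a}(Y)=p^*\Lambda_k(Z)$.
\end{enumerate}
Let $d=\dim Z_\sing$ and $\bar c(\tau Z)=c(\tau Z)^{-1}$. Then, in $H_k(Z)$,
\[
\M_k(Z)=\sum_{l=0}^{d-k}(-1)^{k+l}\,c_l(\tau Z)\cap\Lambda_{k+l}(Z),
\]
and conversely
\[
\Lambda_k(Z)=(-1)^k\sum_{l=0}^{d-k}\bar c_l(\tau Z)\cap\M_{k+l}(Z).
\]
For quasi-projective lci schemes over $\C$ the same holds in the Chow groups.
\end{Thm}

Open inclusions are submersions, so $\Lambda_k(Z)$ restricts on every chart to the class of the local L\^e cycle. The L\^e classes of \cite{CMSe} are triangular transforms of ours, and the formulas first announced in \cite{CMS} become true for every line bundle on every complex manifold (Remark~\ref{r:old}).

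The homology of a small chart remembers little about a cycle, and in particular it forgets multiplicities. We therefore prove a finer gluing theorem, in which a cycle $C$ is tested by its Segre classes $s(S,C)$ along all closed subspaces $S$.

\begin{Thm}\label{local}
There is exactly one way of assigning classes $\Lambda_k(Z;S)\in H_*(S)$ to every lci space $Z$ and every closed subspace $S\subset Z$ so that:
\begin{enumerate}
\item[\rm(a)] if $Z$ is a model, $\Lambda_k(Z;S)$ is the Segre class along $S$ of its generic L\^e cycle of dimension $k$;
\item[\rm(b)] if $p:Y\to Z$ is a submersion of relative dimension $a$, then $\Lambda_{k+a}(Y;p^{-1}S)=p^*\Lambda_k(Z;S)$.
\end{enumerate}
For $S=Z_\sing$ this class is $\Lambda_k(Z)$. For a point $x$, the integer $\Lambda_k(Z;x)$ is the $k$-th generic L\^e number of $Z$ at $x$.
\end{Thm}

Together with a theorem of Massey, this gives:

\begin{Cor}
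Let $x$ be a point of an lci space $Z$ of dimension $m$, let $F$ be the Milnor fibre at $x$ in a generic direction, and put $\lambda^k=\Lambda_k(Z;x)$. Then $\lambda^k\ge0$, and there is a complex
\[
0\to\C^{\lambda^d}\to\cdots\to\C^{\lambda^1}\to\C^{\lambda^0}\to0
\]
whose cohomology at $\C^{\lambda^k}$ is $\tilde H^{m-k}(F;\C)$.
\end{Cor}

Two further strengthenings that one might hope for are false. Homology cannot be replaced by classes of analytic cycles, even for hypersurfaces in compact K\"ahler manifolds (Example~\ref{e:k3}). And the Milnor classes and L\^e cycles together do not determine the Betti numbers of the Milnor fibres (Example~\ref{e:quartic}).

The proof runs as follows. In Section~\ref{s:sub} we show that every lci space is the base of a submersion with contractible fibres whose total space is a model. This gives uniqueness. It combines Grauert's tubes \cite{Gr} with the idea of Jouanolou's device \cite{Jo}, and it is the reason for allowing non-compact spaces and higher codimension even when $Z$ is a compact hypersurface. Sections~\ref{s:le} and~\ref{s:sm} define L\^e cycles of models and localize Schwartz--MacPherson classes along subspaces. In Section~\ref{s:mil} we compute the Milnor classes of a model. In Section~\ref{s:proof} we construct the L\^e classes from Verdier specialization and prove both theorems.

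Several ingredients come from earlier work. Polar cycles of constructible functions were developed by Massey \cite{MaD} and by Sch\"urmann and Tib\u ar \cite{ST}, after L\^e and Teissier \cite{LT}. Our use of the specialization follows \cite{Sch}; see \cite{DMO,FT} for recent uses of it for complete intersections. Global objects that retain local multiplicities appear in the theory of generalized cycles of \cite{AESWY}, which suggested Theorem~\ref{local}. In view of \cite{GG}, the Segre class of that theory, applied to the Jacobian ideal of a function, already records its L\^e numbers.

\section{Submersions and Segre classes}\label{s:sub}

A map $p:Y\to Z$ is a \emph{submersion} of relative dimension $a$ if, locally on $Y$, it is the projection from an open subspace of $Z\times\C^a$. We write $T_p$ for its relative tangent bundle. The pull-back $p^*:H_k(Z)\to H_{k+a}(Y)$ commutes with cap products and with proper push-forward in fibre squares, and $p^*[V]=[p^{-1}V]$. If $Z$ is lci then so is $Y$, and $Y_\sing=p^{-1}Z_\sing$.

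We call $p$ \emph{acyclic} if it is a finite composite of submersions that are topological fibre bundles with open balls as fibres. This property is stable under base change. An acyclic $p$ induces an isomorphism in cohomology and, by the Thom isomorphism, isomorphisms $p^*:H_*(S)\to H_*(p^{-1}S)$ for all closed subspaces $S\subset Z$.

\begin{proposition}\label{p:model}
For every lci space $Z$ there is an acyclic submersion $Y\to Z$ such that $Y$ is a model.
\end{proposition}

\begin{proof}
We first find a Stein space over $Z$. Let $e$ bound the embedding dimension. Since $Z$ has finite covering dimension, it is covered by finitely many open sets $O_1,\dots,O_b$, each a disjoint union of open sets that embed in $\C^e$. Let $\zeta_j:O_j\to\C^e$ be the resulting local embeddings. On $Z_{\rm red}$ choose a proper smooth real function $\theta$, and smooth functions $\chi_j$ supported in $O_j$ such that near each point some $\chi_j$ is identically $1$. Put
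\[
\iota=(\chi_1\bar\zeta_1,\dots,\chi_b\bar\zeta_b,\theta):Z\to\C^a,\qquad \varphi(x,w)=|w-\iota(x)|^2 .
\]
Near a point where $\chi_j\equiv1$, embed $Z$ by $\zeta=\zeta_j$ and extend $\iota$ smoothly, keeping $\bar\zeta$ as its $j$-th block. At a zero of $\varphi$ the Levi form of $\varphi$ is $|dw-\partial\iota|^2+|\partial\bar\iota|^2$. It is positive definite because the second term is at least $|d\zeta|^2$. Hence $\varphi$ is strictly plurisubharmonic near the graph of $\iota$.

Let $\varepsilon=\sum\delta_i\eta_i$, where $(\eta_i)$ is a locally finite smooth partition of unity with compact supports and the $\delta_i$ are positive constants. Only finitely many $\delta_i$ matter over a compact set. So we can take them small enough that $\varepsilon<1$ and $\varphi-\varepsilon$ is strictly plurisubharmonic on
\[
Y_1=\{\varphi<\varepsilon\}\subset Z\times\C^a .
\]
This is a bundle of balls over $Z$. As $\iota$ is proper, $|w|^2-\log(\varepsilon-\varphi)$ is a strictly plurisubharmonic exhaustion of $Y_1$. A space with such an exhaustion is Stein \cite{Na}, the Stein property being insensitive to nilpotents.

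A Stein space of bounded embedding dimension is a closed subspace of some $\C^c$ \cite{Wi}, and we may take $c>\dim Y_1$. Let $N$ be the normal bundle of $Y_1\subset\C^c$. Since $Y_1$ is Stein and finite-dimensional, $N\oplus N'\cong\OO^{g}$ for some bundle $N'$. Let $Y$ be the total space of $N$, a closed subspace of $Y_1\times\C^g\subset\C^{c+g}$, with ideal $I$ in $\C^{c+g}$. Its normal bundle is an extension of the pull-backs of $N$ and $N'$. The extension splits because $Y$ is Stein, so $I/I^2$ is free. By Cartan's Theorem~B a basis lifts to global sections $f_1,\dots,f_g$ of $I$. By Nakayama's lemma these generate $I$ on a neighbourhood of $Y$. Thus $Y$ is a model, and $Y\to Y_1\to Z$ is acyclic.
\end{proof}

We use resolution of singularities for analytic spaces \cite{Wl}. Divisors on resolutions are taken with simple normal crossings. After blowing up their strata, we may assume that their supports are finite unions of smooth, possibly disconnected, divisors.

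Let $S$ be a closed subspace of $X$ and let $V\subset X$ be an irreducible analytic subset. If $V\subset S$, put $s(S,V)=[V]$. Otherwise take a proper modification $\rho:W\to V$ such that $\rho^{-1}S$ is a Cartier divisor $D$, and put
\[
s(S,V)=\rho_*\bigl(c(\OO(D))^{-1}\cap[D]\bigr)\in H_*(S).
\]
This \emph{Segre class} extends linearly to locally finite cycles. As in \cite[Chapter 4]{Ful}, it is invariant under proper modifications and commutes with pull-back by submersions. For a point $x$, the integer $s(x,C)$ is the multiplicity of the cycle $C$ at $x$.

\begin{lemma}\label{l:transv}
Let $W$ be a manifold, and let $D$ be either $W$ or a simple normal crossing divisor with positive multiplicities. Let $W'$ be a closed submanifold, transversal to all intersections of components of $D$, with Thom class $u$. Then $u\cap s(D,W)=s(D\cap W',W')$.
\end{lemma}

\begin{proof}
Transversality gives $u\cap[D]=[D\cap W']$. If $D$ is a divisor, $\OO(D)$ restricts to $\OO(D\cap W')$.
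\end{proof}

\section{L\^e cycles}\label{s:le}

For an irreducible analytic set $V$, let $\Eu_V$ be $(-1)^{\dim V}$ times the local Euler obstruction. Every constructible function $\beta$ is uniquely a locally finite sum
\[
\beta=\sum_V n_V(\beta)\,\Eu_V .
\]
The $n_V(\beta)$ are the multiplicities of the characteristic cycle. They are non-negative if $\beta$ is the stalk Euler characteristic of a perverse sheaf \cite{Di}.

Suppose that $V$ lies in an open set $U\subset\C^n$, with $\dim V<n$, and let $z=(z_1,\dots,z_n)$ be linear coordinates. For $0\le k\le\dim V$, the \emph{polar variety} $P^k_z(V)$ is the closure of the critical locus of $(z_1,\dots,z_{k+1})$ on $V_\reg$. For other $k$ it is empty. For almost all $z$ it has pure dimension $k$ or is empty, and we regard it as a reduced cycle. Put
\[
P^k_z(\beta)=\sum_V n_V(\beta)\,P^k_z(V).
\]

Now let $Z=f^{-1}(0)$ be a model, with $f:U\to\C^r$ and $m=n-r$. For $v\in\C^r\setminus\{0\}$ put
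\[
X_v=\{(y,t)\in U\times\C:\ f(y)=tv\}.
\]
The zero fibre of $t:X_v\to\C$ is $Z$. Let $F_{x,v}$ be the Milnor fibre of $t$ at $x\in Z$, which we call the \emph{Milnor fibre in the direction $v$}. Set
\[
\mu_v(x)=(-1)^m\bigl(\chi(F_{x,v})-1\bigr).
\]
This function vanishes outside $Z_\sing$. Near $Z$ the space $X_v$ is a complete intersection of dimension $m+1$, so $\C_{X_v}[m+1]$ is perverse there. Its vanishing cycles give a perverse sheaf $K_v$ on $Z$ with
\begin{equation}\label{e:stalk}
\mathcal H^{-k}(K_v)_x=\tilde H^{m-k}(F_{x,v};\C);
\end{equation}
see \cite[Chapter 5]{Di}. The Euler characteristic of $K_v$ is $\mu_v$, hence $n_V(\mu_v)\ge0$.

\begin{definition}
The \emph{L\^e cycles} of the model are the effective cycles
\[
\Lambda^k_{v,z}=P^k_z(\mu_v),
\]
supported in $Z_\sing$. A statement holds for the \emph{generic} L\^e cycle if it holds for almost all $v$ and, given such a $v$, for almost all $z$. The \emph{generic L\^e number} at $x$ is the multiplicity at $x$ of the generic L\^e cycle.
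\end{definition}

The proof of Theorem~\ref{local} will show that this multiplicity is well defined and depends only on the germ $(Z,x)$. For an isolated complete intersection singularity, the only non-zero generic L\^e number is the Milnor number, in dimension $0$.

If $r=1$, then $\mu_v=\mu$ does not depend on $v$, and for generic $z$ we recover Massey's cycles along $Z$ \cite[Corollary 10.15]{Ma}. Indeed, over $Z$ the exceptional divisor of the Jacobian blow-up is $\sum n_V(\mu)\,\PP(T^*_VU)$ \cite{PP}. Both cycles are the projection of its intersection with $U\times\PP\langle dz_1,\dots,dz_{k+1}\rangle$; see \cite{GG}.

\section{Schwartz--MacPherson classes}\label{s:sm}

Let $S$ be a closed subspace of a complex space $X$. Let $V\subset X$ be irreducible of dimension $e$, with Nash blow-up $\nu:\tilde V\to V$ and Nash bundle $T$. Define
\[
\check c_k(\Eu_V;S)=\nu_*\bigl(c_{e-k}(T^\vee)\cap s(\nu^{-1}S,\tilde V)\bigr)\in H_*(S),
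\]
and extend linearly to all constructible functions. By MacPherson's definition \cite{MacP} of the class $c_*(\beta)$,
\begin{equation}\label{e:dual}
\check c_k(\beta;X)=(-1)^kc_k(\beta).
\end{equation}

For a general $S$ the class $\check c_k(\beta;S)$ is not homogeneous, so we keep track of the index $k$ separately. We write $\check c(\beta;S)$ for the sequence of these classes. For a sequence $\gamma=(\gamma_k)$, a total cohomology class $c=\sum c_l$ and a submersion $p$ of relative dimension $a$, put
\[
(c\cap\gamma)_k=\sum_l c_l\cap\gamma_{k+l},\qquad (p^*\gamma)_{k+a}=p^*\gamma_k .
\]

The first lemma localizes Yokura's Verdier--Riemann--Roch formula \cite{Yo}.

\begin{lemma}\label{l:vrr}
If $p:X'\to X$ is a submersion of relative dimension $a$, then
\[
\check c\bigl((-1)^a\beta\circ p;\,p^{-1}S\bigr)=c(T_p^\vee)\cap p^*\check c(\beta;S).
\]
\end{lemma}

\begin{proof}
Take $\beta=\Eu_V$. Then $(-1)^a\beta\circ p$ is the sum of the functions $\Eu$ of the components of $p^{-1}V$. The Nash blow-up of $p^{-1}V$ is $\tilde V\times_XX'$, and its Nash bundle is an extension of the pull-backs of $T$ and $T_p$. Now use the Whitney formula and the compatibility of Segre classes with $p^*$.
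\end{proof}

In the next two proofs we compute $\check c(\Eu_V;S)$ on a resolution $\rho:W\to V$ that factors through $\tilde V$ and on which the inverse image $D$ of the test subspace is all of $W$ or a simple normal crossing divisor. We still write $T$ for the pull-back of the Nash bundle. Let $V^\circ\subset V_\reg$ be a dense Zariski open set over which $\rho$ is an isomorphism. Only countably many $V$ occur in $\beta$, so it is enough to treat one of them.

The second lemma is due to L\^e and Teissier \cite{LT} when $S$ is a point, and is proved in \cite{ST} for $S=X$ in the algebraic case.

\begin{lemma}\label{l:polar}
Let $X$ be a closed subspace of an open set $U\subset\C^n$, with $\dim X<n$. For almost all $z$ we have $s(S,P^k_z(\beta))=\check c_k(\beta;S)$.
\end{lemma}

\begin{proof}
Take $\beta=\Eu_V$ and $0\le k\le e=\dim V$. On $W\times\PP^k$, with homogeneous coordinates $\xi_i$, consider the section $\sum_{i=1}^{k+1}\xi_i\,dz_i$ of $T^\vee\otimes\OO(1)$. As $z$ varies, these sections generate the bundle. By Sard's theorem, for almost all $z$ the section is transversal to zero, and its zero locus $W'$ is transversal to the strata of $D\times\PP^k$ and has no component over $V\setminus V^\circ$. Thus $W'$ has dimension $k$ and its image in $V$ is $P^k_z(V)$.

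The map $W'\to P^k_z(V)$ is generically injective. Indeed, for generic $z$ and $j\ge1$, the locus in $W$ where the relations among the $dz_i$ form a space of dimension $j+1$ has codimension $(j+1)(e-k+j)$. Its inverse image in $W'$ therefore has dimension $k-j(e-k+j)<k$.

By Lemma~\ref{l:transv} and invariance under modifications, $s(S,P^k_z(V))$ is the push-forward of
\[
c_e(T^\vee\otimes\OO(1))\cap s(D\times\PP^k,W\times\PP^k).
\]
The coefficient of $c_1(\OO(1))^k$ in the Chern class is $c_{e-k}(T^\vee)$, which gives the claim.
\end{proof}

\begin{lemma}\label{l:slice}
Let $X$ be as in Lemma~\ref{l:polar}, let $q:X\times\C^r\to X$ be the projection, and let $\beta$ be constructible on $X\times\C^r$. Put $\beta_v=\beta(\cdot,v)$. For almost all $v\in\C^r$,
\[
\check c(\beta;q^{-1}S)=q^*\check c\bigl((-1)^r\beta_v;S\bigr).
\]
\end{lemma}

\begin{proof}
Take $\beta=\Eu_V$, fix a Whitney stratification of $V$, and let $w$ be the projection to $\C^r$. Write $V_v$ and $W_v$ for the fibres of $w$. For almost all $v$, the point $v$ is a regular value of $w$ on the strata of $V$, on $W$ and on the strata of $D$, and $W_v\to V_v$ is a modification.

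The Euler obstruction is preserved by slices transversal to a Whitney stratification \cite[Lemma 1.1]{PP0}. So $(-1)^r\beta_v$ is the sum of the functions $\Eu$ of the components of $V_v$.

By Whitney's condition (a), $dw:T\to\C^r$ is surjective at every point of $W_v$. Its kernel $T'$ is a bundle that extends the tangent bundle of $V_v\cap V^\circ$ inside the ambient tangent bundle. Hence $W_v\to V_v$ factors through the Nash blow-up of $V_v$, the bundle $T'$ is the pull-back of its Nash bundle, and $c(T^\vee)=c(T'^\vee)$ on $W_v$.

The inverse of $q^*$ is the cap product with the Thom class of $\{w=v\}$. By the projection formula and Lemma~\ref{l:transv}, it sends $\check c_{k+r}(\beta;q^{-1}S)$ to
\[
\rho_*\bigl(c_{e-r-k}(T'^\vee)\cap s(D\cap W_v,W_v)\bigr)=\check c_k\bigl((-1)^r\beta_v;S\bigr).\qedhere
\]
\end{proof}

\section{Milnor classes}\label{s:mil}

Suppose first that the lci space $Z$ is a closed subspace of a manifold $M$, with normal bundle $q:N\to Z$. Put $c(\tau Z)=c(TM|_Z)\,c(N)^{-1}$.

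Let $t:\D\to\C$ be the deformation to the normal cone, so that $t^{-1}(0)=N$. For a model,
\begin{equation}\label{e:def}
\D=\{(y,w,t)\in U\times\C^r\times\C:\ f(y)=tw\},\qquad N=Z\times\C^r .
\end{equation}
For $\xi\in N$ let $F_\xi$ be the Milnor fibre of $t$ at $\xi$, and set
\[
\Phi(\xi)=(-1)^{\dim M}\bigl(\chi(F_\xi)-1\bigr).
\]
Up to sign, this constructible function is Verdier's specialization \cite{Ve} of $1_M$, minus $1_N$.

\begin{lemma}\label{l:base}
Let $g:M'\to M$ be a submersion of manifolds that restricts to a submersion $p:Y\to Z$ between closed lci subspaces. Let $q':N'\to Y$ and $\Phi'$ be the data of $Y\subset M'$. Then the induced map $\bar p:N'\to N$ is a submersion of relative dimension $b=\dim M'-\dim M$, and
\[
\Phi'=(-1)^b\,\Phi\circ\bar p,\qquad c(T_{\bar p})=q'^*c(T_g),\qquad c(\tau Y)=c(T_p)\,p^*c(\tau Z).
\]
\end{lemma}

\begin{proof}
Both $Y$ and $g^{-1}Z$ are submersive over $Z$. So $Y$ is locally cut out of $g^{-1}Z$ by functions whose differentials are independent along the fibres of $g$. Extend them to $M'$ and use them as fibre coordinates. Then locally
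\[
M'=M\times\C^a\times\C^{b-a},\qquad Y=Z\times\C^a\times\{0\}.
\]
By \eqref{e:def}, the deformation space of $Y$ is locally $\D\times\C^b$, compatibly with $t$ and $\bar p$. This proves the assertions on $\bar p$ and $\Phi'$.

The same description gives exact sequences of bundles on $Y$,
\[
0\to T_p\to T_g\to K\to0,\qquad 0\to K\to N'\to p^*N\to0 .
\]
The bundle $T_{\bar p}$ is an extension of $q'^*T_p$ and $q'^*K$, and the two formulas for Chern classes follow.
\end{proof}

To dispense with the ambient manifold, consider the category of pairs $(Z,S)$, with $Z$ an lci space and $S$ a closed subspace. Its morphisms are the submersions $(Y,p^{-1}S)\to(Z,S)$.

\begin{lemma}\label{l:descent}
Let $G$ be a contravariant functor on this category that turns acyclic submersions into bijections. Suppose that an element $\gamma\in G(Z,S)$ is given for each closed embedding of $Z$ in a manifold, and that these elements are compatible with $p$ in the situation of Lemma~\ref{l:base}. Then they do not depend on the embedding, and they extend uniquely to a family defined for all pairs and compatible with all submersions.
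\end{lemma}

\begin{proof}
We omit $S$ from the notation. Let $p:Y\to Z$ be a submersion, with $Y\subset M'$ and $Z\subset M$. The graph of $p$ embeds $Y$ in $M'\times M$, and the two projections restrict to $\mathrm{id}_Y$ and $p$. Hence $\gamma(Y)=G(p)\gamma(Z)$. Taking $p=\mathrm{id}$ shows independence of the embedding.

For an arbitrary $Z$, choose by Proposition~\ref{p:model} an acyclic $\pi:Z_1\to Z$ with $Z_1$ embeddable. We must define $\gamma(Z)$ by $G(\pi)\gamma(Z)=\gamma(Z_1)$. Let $p:Y\to Z$ be a submersion with $Y$ embeddable. The lci space $Y'=Y\times_ZZ_1$ is closed in $Y\times Z_1$, hence embeddable. Both $\gamma(Y)$ and $G(p)\gamma(Z)$ pull back to $\gamma(Y')$. Since $Y'\to Y$ is acyclic, they are equal. In particular $\gamma(Z)$ does not depend on $\pi$. If $Y$ is not embeddable, compose $p$ with an acyclic submersion from an embeddable space.
\end{proof}

Apply this to $G(Z,S)=H^*(Z;\Z)$, with $G(p)=c(T_p)\,p^*$. We obtain a class $c(\tau Z)$ on every lci space, satisfying $c(\tau Y)=c(T_p)\,p^*c(\tau Z)$ for all submersions.

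\begin{definition}
The \emph{total Milnor class} of an lci space $Z$ of dimension $m$ is
\[
\M(Z)=(-1)^m\bigl(c(\tau Z)\cap[Z]-c_*(1_Z)\bigr),
\]
where $[Z]$ carries the multiplicities of $Z$. Its component in $H_k(Z)$ is $\M_k(Z)$.
\end{definition}

For embedded $Z$ this is the usual definition, with the sign of \cite{PP}. By Lemma~\ref{l:vrr} and \eqref{e:dual}, a submersion $p:Y\to Z$ of relative dimension $a$ satisfies $c_*(1_Y)=c(T_p)\cap p^*c_*(1_Z)$. Therefore
\begin{equation}\label{e:mpull}
\bar c(\tau Y)\cap\M(Y)=(-1)^a\,p^*\bigl(\bar c(\tau Z)\cap\M(Z)\bigr).
\end{equation}

Part (ii) of the next proposition is a form of Verdier's specialization theorem for Chern classes \cite{Ve0}. We include a proof because models need not be algebraic or compactifiable.

\begin{proposition}\label{p:onmodel}
Let $Z$ be a model. For almost all $v\in\C^r$:
\begin{enumerate}
\item[\rm(i)] $\Phi(x,v)=(-1)^r\mu_v(x)$ for all $x\in Z$;
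\item[\rm(ii)] $\M(Z)=c_*(\mu_v)$.
\end{enumerate}
\end{proposition}

\begin{proof}
The part of $\D$ where $t\ne0$ is the manifold $U\times\C^*$. Choose a resolution $\rho:W\to\D$ that is an isomorphism over this part, and such that the divisor $\sum a_iD_i$ of $t$ has simple normal crossings. Let $D_i^\circ$ be the set of points of $D_i$ that lie on no other component. A'Campo's formula \cite{AC} says that
\[
\chi(F_\xi)=\sum_i a_i\,\chi\bigl(D_i^\circ\cap\rho^{-1}\xi\bigr).
\]
Let $v\neq0$ be a regular value of $w$ on $W$ and on all intersections of the $D_i$. The fibre of $w$ in $\D$ is $X_v$. Its fibre $W_v$ in $W$ is a resolution of $X_v$, an isomorphism where $t\ne0$. On $W_v$ the function $t$ has the normal crossing divisor $E=\sum a_iE_i$, with $E_i=D_i\cap W_v$. A'Campo's formula for $W_v\to X_v$ therefore gives the same sum, so $\chi(F_{(x,v)})=\chi(F_{x,v})$. This is (i).

Put $\psi(x)=\chi(F_{x,v})$, so that $\psi=\rho_*\sum a_i1_{E_i^\circ}$. Let $\Theta$ be the logarithmic tangent bundle of $W_v$ along $E$. Inclusion--exclusion gives $c_*(1_{E_i^\circ})=c(\Theta)\cap[E_i]$; see \cite{Al2}. Since $c_*$ commutes with proper push-forward (\cite{MacP}, and \cite{Fu} for analytic sets in manifolds),
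\[
c_*(\psi)=\rho_*\bigl(c(\Theta)\cap[E]\bigr).
\]

The open set $W_v\setminus E$ is a regular fibre of a map $U\times\C^*\to\C^r$. So its tangent bundle is stably trivial, and $c_l(\Theta)$ restricts to zero on it for $l>0$. On the other hand $[E]=\delta\vartheta\cap[W_v]$, where $\vartheta\in H^1(W_v\setminus E)$ is the pull-back by $t$ of the generator of $H^1(\C^*)$, and $\delta$ is the coboundary to $H^*(W_v,W_v\setminus E)$. For $l>0$ we get
\[
c_l(\Theta)\cup\delta\vartheta=\delta\bigl(c_l(\Theta)|_{W_v\setminus E}\cup\vartheta\bigr)=0,
\]
and thus $c_l(\Theta)\cap[E]=0$ in $H_*(E)$. Hence $c_*(\psi)=\rho_*[E]$. This is the cycle of the divisor of $t$ on $X_v$, which is $[Z]$.

On a model $c(\tau Z)=1$. So $\M(Z)=(-1)^mc_*(\psi-1_Z)=c_*(\mu_v)$.
\end{proof}

\section{Milnor classes via L\^e cycles}\label{s:proof}

For a closed embedding $Z\subset M$ and a closed subspace $S\subset Z$, define the sequence $\Lambda(Z;S)=(\Lambda_k(Z;S))$ by
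\begin{equation}\label{e:Lambda}
q^*\Lambda(Z;S)=q^*c(T^*M)^{-1}\cap\check c(\Phi;q^{-1}S).
\end{equation}
This is legitimate because $q:N\to Z$ is acyclic.

\begin{lemma}[Main Lemma]\label{l:main}
In the situation of Lemma~\ref{l:base}, we have $\Lambda(Y;p^{-1}S)=p^*\Lambda(Z;S)$. If $Z\subset U$ is a model, then $\Lambda_k(Z;S)=s(S,\Lambda^k_{v,z})$ for the generic L\^e cycle.
\end{lemma}

\begin{proof}
We have $pq'=q\bar p$ and $c(T^*M')=c(T_g^\vee)\,g^*c(T^*M)$. Omitting the pull-backs of cohomology classes, Lemmas~\ref{l:vrr} and~\ref{l:base} give
\begin{align*}
q'^*\Lambda(Y;p^{-1}S)&=c(T^*M')^{-1}c(T_g^\vee)\cap\bar p^*\check c(\Phi;q^{-1}S)\\
&=\bar p^*q^*\Lambda(Z;S)=q'^*p^*\Lambda(Z;S).
\end{align*}
The first assertion follows because $q'^*$ is injective.

For a model, $c(T^*U)=1$ and $N=Z\times\C^r$. By Lemma~\ref{l:slice} and Proposition~\ref{p:onmodel}(i), we have $\Lambda(Z;S)=\check c(\mu_v;S)$ for almost all $v$. For each such $v$, Lemma~\ref{l:polar} gives $\check c_k(\mu_v;S)=s(S,\Lambda^k_{v,z})$ for almost all $z$.
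\end{proof}

\begin{proof}[Proof of Theorem~\ref{local}]
Apply Lemma~\ref{l:descent} to the functor that sends $(Z,S)$ to the set of sequences in $H_*(S)$. By the Main Lemma we obtain classes satisfying (a) and (b). They are unique: if $p:Y\to Z$ is acyclic and $Y$ is a model, then (a) and (b) prescribe $p^*\Lambda_k(Z;S)$, and $p^*$ is injective.

For a point $x$, apply (b) to the inclusion of a neighbourhood of $x$ that is a model. By (a), $\Lambda_k(Z;x)$ is the multiplicity at $x$ of the generic L\^e cycle, whichever model is used. The case $S=Z_\sing$ is treated in the next proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Put $\Lambda_k(Z)=\Lambda_k(Z;Z_\sing)$. On a model the L\^e cycles lie in $Z_\sing$, so their Segre classes along $Z_\sing$ are their homology classes. This gives (a). Property (b) holds because $Y_\sing=p^{-1}Z_\sing$. Pulling back to a model by an acyclic submersion shows that $\Lambda_k(Z)$ lies in $H_k(Z_\sing)$, and also proves uniqueness. In particular $\Lambda_k(Z)=0$ for $k>d$.

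Let $\Lambda'_k(Z)\in H_k(Z)$ be $(-1)^k$ times the $k$-dimensional component of $\bar c(\tau Z)\cap\M(Z)$. By \eqref{e:mpull} these classes commute with pull-back by submersions. On a model, Proposition~\ref{p:onmodel}(ii), equation \eqref{e:dual} and Lemma~\ref{l:polar} give
\[
\Lambda'_k(Z)=(-1)^kc_k(\mu_v)=\check c_k(\mu_v;Z)=[\Lambda^k_{v,z}].
\]
By Proposition~\ref{p:model}, $\Lambda'_k(Z)$ is therefore the image of $\Lambda_k(Z)$ in $H_k(Z)$ for every $Z$. In other words,
\begin{equation}\label{e:total}
\M(Z)=c(\tau Z)\cap\sum_{k=0}^d(-1)^k\Lambda_k(Z).
\end{equation}
So $\M_k(Z)=0$ for $k>d$, and the two formulas are the components of \eqref{e:total} and of its product with $\bar c(\tau Z)$.

Finally we treat quasi-projective schemes and Chow groups. Here submersions are smooth morphisms, the open set $U$ of a model is Zariski open, and ``almost all'' means general. Chern classes act as operators, Thom classes are replaced by Gysin maps, and $c_*$ takes values in Chow groups \cite{Ke}. The identities between constructible functions are those proved above. Two steps change.

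First, we call a morphism acyclic if it is a composite of torsors under vector bundles. Such a morphism induces isomorphisms of Chow groups after any base change. Jouanolou's lemma \cite{Jo} provides such a torsor $Y_1\to Z$ with $Y_1$ affine. The last paragraph of the proof of Proposition~\ref{p:model} then applies with ``affine'' in place of ``Stein''.

Second, in the proof of Proposition~\ref{p:onmodel}, the class $c_l(\Theta)\cap[W_v]$ restricts to zero on $W_v\setminus E$ for $l>0$, so it comes from $A_*(E)$. Intersection with the principal divisor $E$ kills such classes, because $\OO(E)$ is trivial. Thus again $c_l(\Theta)\cap[E]=0$ in $A_*(E)$.
\end{proof}

For $Z$ embedded in a compact or algebraic manifold, combining \eqref{e:Lambda} for $S=Z$ with \eqref{e:total} gives back Sch\"urmann's formula for $\M(Z)$ in terms of $\Phi$ \cite{Sch}.

\section{On hypersurfaces and local Milnor fibres}

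Let $Z$ be a hypersurface in an arbitrary complex manifold $M$, and let $L=\OO(Z)|_Z$. The functions $\mu$ of the local equations glue to a constructible function $\mu$ on $Z$.

\begin{proposition}\label{p:hyp}
For every closed subspace $S\subset Z$,
\[
\Lambda(Z;S)=c(T^*M)^{-1}\cap\check c(\mu;S).
\]
\end{proposition}

\begin{proof}
Here $N=L$. Let $j$ be its zero section. The specialization of $1_M$ equals $1$ on the zero section, and elsewhere it is the Euler characteristic of the Milnor fibre of a local equation \cite{Ve}. Thus $\Phi=-\mu\circ q+j_*\mu$. By Lemma~\ref{l:vrr} and the self-intersection formula,
\[
\check c(\Phi;q^{-1}S)=q^*\bigl((1-c_1(L))\cap\check c(\mu;S)\bigr)+q^*\bigl(c_1(L)\cap\check c(\mu;S)\bigr)=q^*\check c(\mu;S).
\]
Now apply \eqref{e:Lambda}.
\end{proof}

\begin{remark}\label{r:old}
Let $A$ be any line bundle on $Z$, put $h=c_1(A)$, and define
\[
\Lambda^A_k=\sum_{j\ge k}\binom{j+1}{k+1}h^{j-k}\cap\bigl(c(T^*M)\cap\Lambda(Z)\bigr)_j .
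\]
On a chart where $A$ is trivial, this is again the class of the generic L\^e cycle. Binomial inversion and \eqref{e:total} give
\[
\M(Z)=c(L)^{-1}\cap\sum_j(-1)^j(1+h)^{j+1}\cap\Lambda^A_j .
\]
If $M\subset\PP^N$ and $A=\OO(1)$, then Proposition~\ref{p:hyp} and Piene's formula \cite{Pi} identify $\Lambda^A_k$ with the $k$-th projective polar class of $\mu$. This is the L\^e class of \cite{CMSe,CCMS}, and we recover their formula for hypersurfaces. Taking $A=L$ instead, with no hypothesis on $M$ or $L$, we get
\[
\M_k(Z)=\sum_{l\ge0}(-1)^{k+l}\binom{k+l}{k}c_1(L)^l\cap\Lambda^L_{k+l}.
\]
By binomial inversion, the same formula holds with $\M$ and $\Lambda^L$ exchanged. These are the formulas first announced in \cite{CMS}.
\end{remark}

\begin{proof}[Proof of the Corollary]
Massey proves the following \cite{MaD}, \cite[Chapter 10]{Ma}. Let $K$ be a perverse sheaf near $x\in\C^n$, with Euler characteristic $\beta$, and let $z$ be generic. Then there is a complex whose term in degree $-k$ has dimension $\operatorname{mult}_xP^k_z(\beta)$ and whose cohomology is the stalk cohomology of $K$ at $x$. Apply this to $K_v$, for generic $v$, in a model around $x$. The dimensions are the $\Lambda_k(Z;x)$ by Theorem~\ref{local}, and the cohomology is given by \eqref{e:stalk}.
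\end{proof}

We end with the two examples announced in the introduction.

\begin{example}\label{e:k3}
Let $B$ be a K3 surface with trivial Picard group, and let $X=\PP(TB)$, a compact K\"ahler threefold. The positive symmetric powers of $\Omega^1_B$ have no non-zero sections \cite{Ko}, so $X$ contains no divisors. However $c_1(TX)\neq0$, since it has degree $2$ on the fibres.

Let $C\subset\PP^2$ be a cubic with a node $o$, and let $Z=X\times C\subset X\times\PP^2$. By property (b), the only non-zero L\^e class of $Z$ is $\Lambda_3(Z)=[X\times o]$. Hence
\[
\M_2(Z)=-c_1(TX)\cap[X\times o].
\]
The image of this class in $H_2(X)$ is non-zero, whereas every analytic $2$-cycle on $Z$ pushes forward to zero on $X$. So $\M_2(Z)$ is not the class of an analytic cycle, and the Chow group statement of Theorem~\ref{main} has no analogue for compact K\"ahler manifolds.
\end{example}

\begin{example}\label{e:quartic}
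The plane quartics defined by
\[
f_1=y^3z+x^4,\qquad f_2=x(xyz+x^3+y^3)
\]
are singular only at $(0:0:1)$, with singularities $E_6$ and $D_6$ respectively. Both have Milnor number $6$. Let $Z_1,Z_2\subset\PP^3$ be the cones over them. They have the same singular line, along which $\mu=-6$ away from the vertex.

Each quartic has Euler characteristic $-4+6=2$. The Milnor fibre $F_i=\{f_i=1\}$ at the vertex is a fourfold cover of the complement of the quartic, so $\chi(F_i)=4$ and $\mu=3$ at the vertex. Thus $Z_1$ and $Z_2$ have the same function $\mu$. They therefore have the same L\^e cycles and, by Proposition~\ref{p:hyp} and \eqref{e:total}, the same L\^e and Milnor classes on their common singular line.

By the Thom--Sebastiani theorem, $F_1$ has the homotopy type of the join of a circle with four points, so $b_1(F_1)=0$. The second quartic has two components, so its complement has first Betti number $1$, and $b_1(F_2)\ge1$. Hence the Betti numbers of the Milnor fibres, which the Corollary bounds, are not determined by these invariants.
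\end{example}

\end{document}
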